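\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{{\mathbb R}}
\let \la=\lambda
\let \e=\varepsilon
\let \f=\varphi

\begin{document}
\title[Coifman-Fefferman and Fefferman-Stein inequalities]
{A short proof of the equivalence of the Coifman-Fefferman and Fefferman-Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Lerner's theorem on the equivalence of the Coifman-Fefferman and Fefferman-Stein inequalities on a Banach function space. The difficult implication follows from the Vitali covering lemma and Khintchine's inequality. It needs only one Riesz transform and no boundedness assumption on the maximal operator.
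\end{abstract}

\maketitle

\section{Introduction}
Two classical estimates relate a singular integral $T$, the Hardy-Littlewood maximal operator $M$ and the sharp function $f^{\#}$. The first,
$$\|Tf\|_{X}\le C\|Mf\|_{X},$$
goes back to R. Coifman and C. Fefferman \cite{CF}, and the second,
$$\|Mf\|_{X}\le C\|f^{\#}\|_{X},$$
to C. Fefferman and E. Stein \cite{FS}. For $X=L^p(w)$, $1<p<\infty$, and $T$ the Hilbert transform, A. Lerner and S. Ombrosi \cite{LO} recently proved that each of them is equivalent to Muckenhoupt's $C_p$ condition.

For a general Banach function space (BFS) $X$ over $\R^n$, the two inequalities were compared by Lerner \cite{L20}. Following that paper, let $MX$ be the space with norm $\|f\|_{MX}=\|Mf\|_X$, and write $X\in{\mathfrak M}$ if $MX$ is again a BFS. Boundedness of $M$ on $MX$ is the estimate
\begin{equation}\label{cond}
\|MMf\|_X\le C\|Mf\|_X.
\end{equation}
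For $j=1,\dots,n$, put
$$R_{j,\e}f(x)=c_n\int_{|x-y|>\e}\frac{x_j-y_j}{|x-y|^{n+1}}f(y)\,dy,$$
and let $R_jf=\lim_{\e\to0}R_{j,\e}f$ and $R_j^{\star}f=\sup_{\e>0}|R_{j,\e}f|$. The purpose of this note is to give a short proof of the main result of \cite{L20}.

\begin{theorem}[Lerner]\label{mr}
If $X\in{\mathfrak M}$ satisfies \eqref{cond}, then the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\|Mf\|_X\le C\|f^{\#}\|_X$;
\item $\|R_j^{\star}f\|_X\le C\|Mf\|_X$ for $j=1,\dots,n$.
\end{enumerate}
\end{theorem}

As usual, (i) refers to the class $S_0$ of locally integrable $f$ such that $|\{|f|>t\}|<\infty$ for all $t>0$. In (ii) we admit every $f$ for which the truncated integrals converge absolutely. The proof shows that it suffices to assume either inequality on the class $L_c^{\infty}$ of bounded functions with compact support.

The difficulty lies in $({\rm ii})\Rightarrow({\rm i})$. The only proof known to us, that of \cite{L20}, goes through the associate space $(MX)'$. It identifies (i) with the boundedness of $M$ on $(MX)'$, using a characterization from \cite{L10} and de la Torre's linearization of $M$. It then deduces from (ii) and a pointwise bound for $M(R_j^{\star}f)$ that the Riesz transforms are bounded on $MX$. These two facts are joined by a version of a theorem of D. Rutsky \cite{R18}, proved by Rubio de Francia iteration and the subharmonicity of conjugate harmonic systems.

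We use none of these tools, and we obtain a stronger statement.

\begin{theorem}\label{one}
Let $X\in{\mathfrak M}$. Suppose that, for a single index $j$,
\begin{equation}\label{hyp}
\|R_jf\|_X\le A\|Mf\|_X\qquad(f\in L_c^{\infty}).
\end{equation}
Then $\|Mf\|_X\le C_n(1+A^2)\|f^{\#}\|_X$ for all $f\in S_0$.
\end{theorem}

Thus, in $({\rm ii})\Rightarrow({\rm i})$, condition \eqref{cond} can be dropped and $R_j^{\star}$ can be replaced by $R_j$. Both points were left open in \cite{L20}, as was the extension to other singular integrals, for which see Remark \ref{gen}. We still use \eqref{cond} in the easy implication $({\rm i})\Rightarrow({\rm ii})$.

The idea is as follows. Cut $f\ge0$ along its level sets at the closely spaced heights $2^{k/N}$. If $f^{\#}(x)$ is much smaller than $Mf(x)/N$, then $N$ different pieces of $f$ have Riesz transforms of size at least $cMf(x)$ at $x$. If the pieces are given random signs, these contributions add up to at least $c\sqrt N Mf(x)$ on average. But changing signs does not increase $Mf$, so for large $N$ inequality \eqref{hyp} allows us to absorb the contribution of such points.

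Several ingredients have precedents. The comparison of $f^{\#}$ with the height of a stopping cube is the good-$\la$ device of \cite{FS}. Lerner \cite{L26} used it, with heights of ratio close to one, in a direct proof of the Fefferman-Stein inequality on $s$-concave spaces on which $M$ is bounded; there the gain comes from concavity and a corona decomposition. Testing a kernel where it has constant sign is classical \cite[pp.~210--211]{S93}. Rutsky \cite{R14} and Z. Nieraeth \cite{N} combined this with $\ell^2$-valued estimates, obtained from Grothendieck's theorem, to study spaces on which one non-degenerate operator is bounded. Y. Sawano, M. Izuki and T. Noi \cite{SIN} pass from sparse $\ell^q$ bounds to sparse $\ell^1$ bounds by iteration. What seems to be new here is the pointwise estimate of Lemma \ref{key}.

Section 2 fixes the notation and gives a routine approximation lemma. Section 3 contains the known estimate behind the easy implication, with a proof. Lemma \ref{key} is proved in Section 4, and both theorems in Section~5.

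\section{Banach function spaces and the sharp function}
\begin{definition}
A BFS is a normed space $X\subset L^1_{\rm loc}(\R^n)$ which contains $L_c^{\infty}$ and has the following properties, where $\|f\|_X=\infty$ for $f\notin X$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item if $|g|\le|f|$ a.e., then $\|g\|_X\le\|f\|_X$;
\item if $0\le f_m\uparrow f$ a.e., then $\|f_m\|_X\uparrow\|f\|_X$.
\end{enumerate}
\end{definition}

Properties (a) and (b) give Fatou's lemma in $X$. The assumption $X\in{\mathfrak M}$ will be used only through the inclusion $L_c^{\infty}\subset MX$.

Cubes have sides parallel to the axes, $\ell_Q$ is the side length of $Q$, and $aQ$ is the concentric cube of side length $a\ell_Q$. Set $f_Q=\frac1{|Q|}\int_Qf$ and $\osc(f;Q)=\frac1{|Q|}\int_Q|f-f_Q|$, so that
$$Mf(x)=\sup_{Q\ni x}|f|_Q\quad\text{and}\quad f^{\#}(x)=\sup_{Q\ni x}\osc(f;Q).$$
For every constant $b$,
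\begin{equation}\label{osc}
\osc(f;Q)\le\frac{2}{|Q|}\int_Q|f-b|.
\end{equation}

The next lemma serves only to pass from $L_c^{\infty}$ to $S_0$. A dyadic statement of the same kind appears in \cite{L26}.

\begin{lemma}\label{appr}
For every $f\in S_0$ there are $f_m\in L_c^{\infty}$ such that $0\le f_m\uparrow|f|$ and $f_m^{\#}\le C_nf^{\#}$.
\end{lemma}

\begin{proof}
Define $r>0$ by $r^n=m+2|\{|f|>1/m\}|$, and set
$$g=\min\big((|f|-1/m)_+,m\big),\quad \f(y)=(1-|y|/r)_+,\quad f_m=g\f.$$
Then $f_m\in L_c^{\infty}$ and $f_m\uparrow|f|$. Since $g$ is a $1$-Lipschitz function of $f$, \eqref{osc} gives $g^{\#}\le2f^{\#}$.

Let $x\in Q$, and let $k\ge0$ be the least integer with $2^k\ell_Q\ge r$. As $g$ vanishes on at least half of $2^kQ$, we have $g_{2^kQ}\le2g^{\#}(x)$. Also $|g_{2^iQ}-g_{2^{i+1}Q}|\le2^ng^{\#}(x)$ for $i\ge0$, and so $g_Q\le(2+2^nk)g^{\#}(x)$. For $y\in Q$ we have $|\f(y)-\f(x)|\le\sqrt n\,2^{1-k}$, whence
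$$|f_m(y)-g_Q\f(x)|\le|g(y)-g_Q|+\sqrt n\,2^{1-k}(2+2^nk)g^{\#}(x).$$
By \eqref{osc}, $\osc(f_m;Q)\le C_ng^{\#}(x)$.
\end{proof}

\section{Maximal Riesz transforms}
The operator $R_j^{\star}$ is bounded on $L^2$ and of weak type $(1,1)$, and $R_jf$ exists a.e.\ for $f\in L_c^{\infty}$; see \cite[Chapter II, Theorem 4]{S70}. The following estimate is known (see \cite{JT} and \cite[Section 3]{L20}), and the argument is standard.

\begin{lemma}\label{sharp}
If $f\in L_c^{\infty}$, then $(R_j^{\star}f)^{\#}\le C_nMMf$.
\end{lemma}

\begin{proof}
Let $x\in Q$. Put $P=5\sqrt n\,Q$, $f_1=f\chi_P$ and $f_2=f-f_1$. If $y\in Q$ and $z\notin P$, then $|z-x|\ge2|y-x|$. By the smoothness and size of the kernel,
$$|R_{j,\e}f_2(y)-R_{j,\e}f_2(x)|\le C\int_{\R^n\setminus P}\frac{\ell_Q|f(z)|}{|z-x|^{n+1}}dz+\frac{C}{\e^n}\int_{|z-x|\le2\e}|f(z)|dz,$$
where the last term accounts for the points $z$ kept by only one of the two truncations. Both terms are at most $CMf(x)$. Hence
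\begin{equation}\label{far}
|R_j^{\star}f(y)-R_j^{\star}f_2(x)|\le R_j^{\star}f_1(y)+CMf(x)\qquad(y\in Q).
\end{equation}

Let $t>|f|_P$. The Calder\'on-Zygmund decomposition of $|f|$ in $P$ at height $t$ gives $\int_{\{|f_1|>t\}}|f_1|\le2^nt|P\cap\{Mf>t\}|$. Apply the weak type bound to $f_1\chi_{\{|f_1|>t\}}$ and the $L^2$ bound to $f_1\chi_{\{|f_1|\le t\}}$ to get
$$|\{R_j^{\star}f_1>t\}|\le C|P\cap\{Mf>t\}|+\frac{C}{t^2}\int_{\{|f_1|\le t\}}|f_1|^2.$$
Integrating over $t>|f|_P$, we obtain
$$\int_QR_j^{\star}f_1\le|Q||f|_P+C\int_PMf+C\int_P|f|\le C|Q|MMf(x).$$
Since $Mf\le MMf$, the lemma follows from \eqref{far} and \eqref{osc}.
\end{proof}

\section{A pointwise estimate for the maximal operator}
\begin{lemma}\label{key}
Let $0\le f\in L_c^{\infty}$, $N\in{\mathbb N}$ and $1\le j\le n$. There is a countable family of pairwise disjoint measurable sets $E_i$ such that
\begin{equation}\label{pt}
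Mf\le C_nNf^{\#}+\frac{C_n}{\sqrt N}\Big(\sum_i|R_j(f\chi_{E_i})|^2\Big)^{1/2}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Write $\la_s=2^{s/N}$. The sets
$$L_k=\{\la_{k-1/2}<f\le\la_{k+1/2}\}\qquad(k\in{\mathbb Z})$$
are pairwise disjoint. Since $1-2^{-s}\ge s/2$ for $0\le s\le1$,
\begin{equation}\label{gap}
|f-\la_k|\ge\frac{\la_k}{4N}\quad\text{outside }L_k.
\end{equation}

If $f_Q>\la_k$, then $f_{aQ}=\la_k$ for some $a>1$, because $f_{aQ}$ is continuous in $a$ and tends to $0$. So the cubes on which $f$ has average exactly $\la_k$ cover $\{Mf>\la_k\}$, and they have measure at most $\|f\|_{L^1}/\la_k$. The Vitali covering lemma yields a countable family ${\mathcal F}_k$ of pairwise disjoint cubes such that
$$f_Q=\la_k\quad(Q\in{\mathcal F}_k)\qquad\text{and}\qquad\{Mf>\la_k\}\subset\bigcup_{Q\in{\mathcal F}_k}5Q.$$
Cut each $Q$ into three equal slabs orthogonal to the $j$th axis, and call the outer ones $Q^-$ and $Q^+$. The sets $E_i$ are the sets
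$$Q^{\pm}\cap L_k\qquad(k\in{\mathbb Z},\ Q\in{\mathcal F}_k).$$
They are clearly pairwise disjoint.

Fix $x$ and put $t=Mf(x)$. We may assume that $t>96\cdot5^nNf^{\#}(x)$, as otherwise \eqref{pt} holds at $x$. Exactly $N$ integers $k$ satisfy $t/2\le\la_k<t$. Take one of them, and choose $Q\in{\mathcal F}_k$ with $x\in5Q$. By \eqref{gap}, Chebyshev's inequality and \eqref{osc} with $b=f_{5Q}$,
\begin{equation}\label{cheb}
|Q\setminus L_k|\le\frac{4N}{\la_k}\int_Q|f-f_Q|\le\frac{8N}{t}\cdot2\cdot5^n|Q|f^{\#}(x)\le\frac{|Q|}{6}.
\end{equation}

For $y$ in one of the two slabs $Q^{\pm}$, the difference $x_j-y_j$ has constant sign and $|x_j-y_j|\ge\ell_Q/6$. Let $E$ be the intersection of this slab with $L_k$. By \eqref{cheb}, $|E|\ge|Q|/6$. For $y\in E$ we have $f(y)\ge t/4$ and $|x-y|\le3\sqrt n\,\ell_Q$. Therefore
$$|R_j(f\chi_E)(x)|=c_n\int_E\frac{|x_j-y_j|}{|x-y|^{n+1}}f(y)\,dy\ge c\,t,$$
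where $c>0$ depends only on $n$. The $N$ values of $k$ give $N$ different sets $E$. Hence $\sum_i|R_j(f\chi_{E_i})(x)|^2\ge c^2Nt^2$, which proves \eqref{pt}.
\end{proof}

\begin{remark}\label{gen}
Let $T$ be a linear operator on $L_c^{\infty}$, given off the support of $f$ by convolution with a real kernel $K$. Suppose that $K$ is homogeneous of degree $-n$, continuous on $\R^n\setminus\{0\}$ and non-zero on a dense set, as it is for the higher order Riesz transforms. Then Lemma \ref{key} and Theorem \ref{one} hold for $T$, with constants depending on $K$.

Indeed, for each $x$ in the closure of $5Q$ there is an interior point $y\ne x$ of $Q$ with $K(x-y)\ne0$. By continuity, compactness and scaling, there are $m\in{\mathbb N}$ and $c>0$, depending only on $K$, with the following property. If $Q$ is partitioned into $m^n$ equal cubes and $x\in5Q$, then one of these cubes lies at a positive distance from $x$, and on it $K(x-\cdot)$ has constant sign and modulus at least $c/|Q|$. Use these cubes in place of $Q^{\pm}$, and increase the constant $96$ so that \eqref{cheb} holds with $|Q|/(2m^n)$ on the right. The rest of the proof is unchanged.
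\end{remark}

\section{Proof of Theorems \ref{mr} and \ref{one}}
We use Khintchine's inequality: if $a_1,\dots,a_m\in\R$ and ${\mathbb E}$ denotes the average over all $2^m$ choices of signs $\sigma_i=\pm1$, then
$$\Big(\sum_{i\le m}a_i^2\Big)^{1/2}\le\sqrt3\;{\mathbb E}\Big|\sum_{i\le m}\sigma_ia_i\Big|.$$

\begin{proof}[Proof of Theorem \ref{one}]
First let $0\le f\in L_c^{\infty}$, and take the sets $E_i$ from Lemma \ref{key}. Since they are disjoint, $f_{\sigma}=\sum_{i\le m}\sigma_if\chi_{E_i}$ satisfies $|f_{\sigma}|\le f$. By Khintchine's inequality, the triangle inequality in $X$ and \eqref{hyp},
$$\Big\|\Big(\sum_{i\le m}|R_j(f\chi_{E_i})|^2\Big)^{1/2}\Big\|_X\le\sqrt3\;{\mathbb E}\|R_jf_{\sigma}\|_X\le\sqrt3A\|Mf\|_X.$$
Letting $m\to\infty$ and using \eqref{pt}, we get
$$\|Mf\|_X\le C_nN\|f^{\#}\|_X+\frac{\sqrt3\,C_nA}{\sqrt N}\|Mf\|_X.$$
Here $\|Mf\|_X<\infty$, because $X\in{\mathfrak M}$. Let $N$ be the least integer greater than $12C_n^2A^2$. Then the last term can be absorbed, and
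$$\|Mf\|_X\le2C_nN\|f^{\#}\|_X.$$

For general $f\in S_0$, apply this to the functions $f_m$ of Lemma \ref{appr}, and note that $Mf_m\uparrow Mf$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
Since $|R_jf|\le R_j^{\star}f$, Theorem \ref{one} shows that (ii) implies (i).

Assume (i), and let $f\in L_c^{\infty}$. Then $R_j^{\star}f\in L^2\subset S_0$. By (i), Lemma~\ref{sharp} and \eqref{cond},
$$\|R_j^{\star}f\|_X\le\|M(R_j^{\star}f)\|_X\le C\|(R_j^{\star}f)^{\#}\|_X\le C\|MMf\|_X\le C\|Mf\|_X.$$
For general $f$, let $f_m$ be its restriction to $\{y:|y|\le m,\ |f(y)|\le m\}$. Dominated convergence in each truncated integral gives $R_j^{\star}f\le\liminf_mR_j^{\star}f_m$. As $Mf_m\le Mf$, (ii) follows from Fatou's lemma in $X$.
\end{proof}

\end{document}
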